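\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\w}{\mathbf w}
\newcommand{\y}{\mathbf y}
\newcommand{\tg}{\tilde g}
\newcommand{\LL}{\mathcal L}
\newcommand{\haus}{\mathcal H^{n-1}}
\newcommand{\dd}{\,\mathrm d}

\title{Inverse mean curvature flow in continuous metrics:\\ the modulus of continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

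\begin{document}
\maketitle

\begin{abstract}
We study the level set equation of the inverse mean curvature flow,
$$
\dive_g\left(\frac{\nabla u}{|\nabla u|}\right)=|\nabla u|,
$$
when the Riemannian metric $g$ is merely continuous. We prove that weak solutions, which by definition are only bounded functions of bounded variation, are continuous in every dimension. More precisely, if $g$ has modulus of continuity $\omega$, with $\omega(r)/r^\alpha$ nonincreasing for some $\alpha<1$, then all solutions have interior modulus $C\omega\log(1/\omega)$. This is optimal up to the logarithm. We also estimate the uniform distance between two solutions in terms of the uniform distance between the metrics. No curvature bound is used.
\end{abstract}

\section{Introduction}

Let $g$ be a Riemannian metric on a manifold of dimension $n\ge2$. This paper concerns the equation
\begin{equation}\label{imcf}
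\dive_g\left(\frac{\nabla u}{|\nabla u|}\right)=|\nabla u|,
\end{equation}
which says that the level sets of $u$ move with speed equal to the inverse of their mean curvature. Its weak solutions were introduced by Huisken and Ilmanen \cite{HI} in their proof of the Riemannian Penrose inequality. For smooth metrics they are locally Lipschitz. The gradient bound was obtained by elliptic regularization in \cite{HI}, and by $p$-harmonic approximation by Moser \cite{RM} and Kotschwar and Ni \cite{KN}; see \cite{CL} for a recent local version. On a manifold, all these estimates depend on curvature bounds. A formulation in $BV$ was developed in Euclidean space by Maz\'on and Segura de Le\'on \cite{MS1,MS2}.

There are three reasons to ask what remains of this regularity when $g$ is only continuous.

\smallskip
(I) {\it Scalar curvature}. The flow is a tool for the study of continuous metrics with nonnegative scalar curvature in a weak sense, and in particular of their mass and isoperimetry \cite{AFNP,FGP1}. Such metrics are approximated uniformly by smooth ones, and the known gradient bounds degenerate along the approximation.

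\smallskip
(II) {\it The notion of solution}. Fogagnolo, Gatti and Pluda \cite{FGP1,FGP2} have recently developed an existence and uniqueness theory for \eqref{imcf} in continuous metrics (see also \cite{Ga}). It rests on $L^\infty$ and $BV$ estimates, and the solutions belong to $BV_{loc}\cap L^\infty_{loc}$. To our knowledge, whether they are continuous has remained open. The point matters: the uniqueness proof of \cite{HI} uses continuity, and had to be reworked for this reason. Geometrically, the question is whether the evolving hypersurface may be pinned at a point for a positive time.

\smallskip
(III) {\it Stability}. The weak formulation involves no derivative of $g$. One would like to know, even for smooth metrics, whether a uniformly small change of $g$ produces a uniformly small change of $u$, and how small.

\smallskip
We prove that every weak solution is continuous, and that it inherits the modulus of continuity of the metric up to a logarithm (Theorem \ref{main}). For instance, for $0<\alpha<1$,
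$$
g\in C^{0,\alpha}\quad\Longrightarrow\quad |u(x)-u(y)|\le C|x-y|^\alpha\log\frac1{|x-y|}\quad\mbox{locally},
$$
with $C$ independent of $u$. The exponent cannot be improved, and $u$ need not belong to $W^{1,1}_{loc}$ (Example \ref{ex}). As to (III), we give a general estimate in Theorem \ref{stab}. It shows that a continuous perturbation of size $\eps$ of a H\"older continuous metric changes a solution by at most $C\sqrt{\eps\log(1/\eps)}$, beyond the change in its boundary values.

\smallskip
Our starting point is that $\varrho=e^{-u}$ formally solves
\begin{equation}\label{tm}
\dive_g\left(\varrho\,\frac{\nabla\varrho}{|\nabla\varrho|}\right)=0,
\end{equation}
the stationary equation of diffusion in transparent media. For the Euclidean resolvent equation with mobility $\varrho^m$, $m\neq0$, Giacomelli, Moll and Petitta \cite[Lemma 4.7]{GMP} exclude jumps by a flux balance. At a jump the flux would have to be saturated, while its normal component is the same on the two sides, and this is incompatible with a strictly monotone mobility. They then compare two solutions directly, pairing the director field of each with the gradient of the other \cite[Theorem 4.8]{GMP}.

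Heuristically, if the metric varies by $\eps$ across a thin layer, the same balance allows the mobility to vary only by a factor $1+C\eps$. So $u$ should be as continuous as $g$. However, the absence of jumps is only a statement about $\haus$-almost every point. To reach every point, we perform the flux balance for two solutions in two different metrics (Lemma \ref{comp}). The strict monotonicity of the mobility then yields a Gaussian tail for their difference, so that $u$ is uniformly close to an approximate solution in a mollified metric.

The usual gradient bound for the latter is not proportional to its oscillation, and does not suffice to recover the modulus of $g$. The second ingredient is therefore a H\"older estimate which is linear in the oscillation at unit scale (Lemma \ref{holder}). The two are combined by an iteration over scales, as in the perturbative approach to Schauder estimates \cite{Caf}.

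\smallskip
Section \ref{S2} introduces weak solutions and their basic properties. Section \ref{S3} contains the approximations and their estimates. The continuity theorem is proved in Section \ref{S4}. Section \ref{S5} deals with stability and optimality.

\section{Preliminaries}\label{S2}

\subsection{Notation}

Since regularity is a local matter, we work in an open set $\Omega\subset\R^n$. A \emph{metric} is a continuous field $g$ of symmetric matrices such that
\begin{equation}\label{ell}
\Lambda^{-1}I\le g\le\Lambda I
\end{equation}
for a fixed $\Lambda\geq 1$. Unless otherwise stated, $C$ depends only on $n$ and $\Lambda$, and balls, gradients and divergences are Euclidean. We set
$$
F(x,\xi)=\sqrt{\det g(x)}\,\sqrt{g^{ij}(x)\xi_i\xi_j},\qquad |m|_g=F\Big(x,\frac{\mathrm dm}{\mathrm d|m|}\Big)|m|
$$
for $\xi\in\R^n$ and for an $\R^n$-valued measure $m$. Thus $|Du|_g$ is the Riemannian total variation of $u$.

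Our reference for $BV$ functions is \cite{AFP}. The jump set $J_u$ is oriented by the normal $\nu_u$ for which $u^+>u^-$. The precise representative $u^*$ equals $(u^++u^-)/2$ on $J_u$. Suprema and oscillations over balls are essential ones. Finally, $T_k(s)=\max\{-k,\min\{s,k\}\}$, and $\rho_r$ is a standard radial mollifier supported in $B_r$.

\subsection{Divergence-measure vector fields}

Let $\w\in L^\infty(V;\R^n)$ have a finite measure as its divergence, and let $u\in BV(V)\cap L^\infty(V)$. Anzellotti's pairing is the measure
$$
(\w,Du)=\dive(u\w)-u^*\dive\w .
$$
We use the following facts from \cite{Anz,ACM,Cas}, in the form collected in \cite[Section 2.3]{GMP}.

The field $\w$ has normal traces $\tau^\pm$, in the direction $\nu_u$, on the two sides of $J_u$. On each of the $C^1$ graphs that cover $J_u$, they are the weak$^*$ limits of the averages of $\w\cdot\nu_u$ over thin one-sided layers. On $J_u$, the measures $\dive\w$ and $\dive(u\w)$ have densities $\tau^+-\tau^-$ and $u^+\tau^+-u^-\tau^-$. Hence
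\begin{equation}\label{traces}
\dive\w=(\tau^+-\tau^-)\haus,\qquad(\w,Du)=\frac{\tau^++\tau^-}2(u^+-u^-)\haus\qquad\mbox{on }J_u.
\end{equation}
If $\haus(J_u)=0$, then
\begin{equation}\label{chain}
(\w,D\Phi(u))=\Phi'(u^*)(\w,Du)\qquad\mbox{for all }\Phi\in C^1(\R).
\end{equation}

\subsection{Weak solutions}

We use the local form of the variational definition in \cite{FGP2}. For locally Lipschitz $u$ it reduces, by mollification of $v-u$, to the one in \cite{HI}.

\begin{definition}\label{def}
A function $u\in BV_{loc}(\Omega)\cap L^\infty_{loc}(\Omega)$ is a \emph{solution} of \eqref{imcf} in $\Omega$ if
$$
|Du|_g(K)+\int_Ku^*\dd|Du|_g\le|Dv|_g(K)+\int_Kv^*\dd|Du|_g
$$
whenever $v\in BV_{loc}(\Omega)\cap L^\infty_{loc}(\Omega)$ and $K\subset\Omega$ is a compact set containing the support of $v-u$.
\end{definition}

One may add constants to a solution. Moreover, $u(x_0+r\,\cdot)$ is a solution for the metric $g(x_0+r\,\cdot)$. In the rest of this section $u$ is a solution and $\mu=|Du|_g$. The next three lemmas adapt known arguments.

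\begin{lemma}[Director field]\label{dir}
For every open $V\Subset\Omega$ there is $\w\in L^\infty(V;\R^n)$ such that
\begin{equation}\label{w}
\w\cdot\xi\le F(\cdot,\xi)\ \mbox{ a.e., for all }\xi,\qquad\dive\w=\mu,\qquad(\w,Du)=\mu .
\end{equation}
\end{lemma}

\begin{proof}
On finite vector measures in $V$, the functional
$$
\pi(m)=\lim_{s\downarrow0}\frac{|Du+sm|_g(V)-|Du|_g(V)}s
$$
is sublinear, and $\pi(m)\le|m|_g(V)$. For bounded $\varphi\in BV(V)$ with compact support, set $\mathcal T(D\varphi)=-\int\varphi^*\dd\mu$. Definition \ref{def} with $v=u+s\varphi$ gives $\mathcal T\le\pi$. By the Hahn--Banach theorem, $\mathcal T$ has a linear extension to all measures with $\mathcal T\le\pi$.

The restriction of $\mathcal T$ to $L^1(V;\R^n)$ is represented by a field $\w$ which has the first two properties. For $\psi\in C_c^\infty(V)$ we have $\pi(\pm\psi Du)=\pm\int\psi\dd\mu$, so that $\mathcal T(\psi Du)=\int\psi\dd\mu$. The choice $\varphi=\psi u$ gives
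$$
-\int\psi u^*\dd\mu=\int\psi\dd\mu+\int u\,\w\cdot\nabla\psi,
$$
which is the third property.
\end{proof}

The next lemma is the flux balance described in the Introduction (cf.\ \cite{GMP,MS2}). For $\Phi(s)=e^{-s}$, identity \eqref{renorm} is equation \eqref{tm}.

\begin{lemma}[Absence of jumps]\label{nojump}
We have $\haus(J_u)=0$ and
\begin{equation}\label{renorm}
\dive(\Phi(u)\w)=(\Phi+\Phi')(u^*)\,\mu\quad\mbox{in }V,\qquad\mbox{for all }\Phi\in C^1(\R).
\end{equation}
\end{lemma}

\begin{proof}
Since $F$ is continuous, $\tau^\pm\le F(x,\nu_u)$. By \eqref{traces} and \eqref{w}, $\haus$-a.e.\ on $J_u\cap V$,
$$
\frac{\tau^++\tau^-}2=F(x,\nu_u),\qquad\tau^+-\tau^-=(u^+-u^-)F(x,\nu_u).
$$
The first identity forces $\tau^+=\tau^-=F(x,\nu_u)$, which contradicts the second. So $J_u$ is negligible, and \eqref{renorm} follows from \eqref{chain}.
\end{proof}

\begin{lemma}[A priori bounds]\label{harnack}
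If $B_{4r}=B_{4r}(x_0)\Subset\Omega$, then
\begin{equation}\label{sup}
\osc_{B_r}u\le C\qquad\mbox{and}\qquad\sup_{B_{r/2}}(u-k)_\pm\le C\fint_{B_r}(u-k)_\pm\quad\mbox{for all }k\in\R .
\end{equation}
\end{lemma}

\begin{proof}
We follow \cite{JM}. Suppose that a bounded function $f\ge0$ satisfies
\begin{equation}\label{cacc}
\int\zeta\dd|Df^q|\le C\int f^q|\nabla\zeta|\qquad\mbox{for all }q\ge1,\ 0\le\zeta\in C_c^\infty(B_{2s}).
\end{equation}
The Sobolev inequality and Moser's iteration give $\sup_{B_{s'}}f\le C(s''-s')^{-n}\int_{B_{s''}}f$ for $s'<s''\le2s$. By the usual absorption argument,
\begin{equation}\label{moser}
\sup_{B_s}f^\kappa\le C_\kappa\fint_{B_{2s}}f^\kappa\qquad\mbox{for all }\kappa\in(0,1].
\end{equation}

Take $\Phi(s)=e^{\beta s}$ in \eqref{renorm}. Since $|\beta|\le2|1+\beta|$ for $|\beta|\ge2$, both $f=e^{\pm2u}$ satisfy \eqref{cacc} in $B_{2r}$. The choice $\Phi=1$ gives
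\begin{equation}\label{area}
\int\zeta\dd|Du|\le C\int|\nabla\zeta|\qquad\mbox{for all }0\le\zeta\in C_c^\infty(\Omega).
\end{equation}
Hence $|Du|(B_s(y))\le Cs^{n-1}$ for $y\in B_{2r}$ and $s\le r$. By the Poincar\'e and John--Nirenberg inequalities, $\fint_{B_{2r}}e^{\kappa u}\fint_{B_{2r}}e^{-\kappa u}\le C$ for some $\kappa=\kappa(n,\Lambda)\in(0,1)$. Together with \eqref{moser}, this bounds the oscillation in $B_r$.

Now take $\Phi(s)=e^{-s}(s-k)_\pm^q$ with $q>1$. Since $e^{-u}$ is comparable to a constant in $B_r$, we obtain \eqref{cacc} in $B_r$ for $f=(u-k)_\pm$. The case $q=1$ follows by lower semicontinuity, and \eqref{moser} completes the proof.
\end{proof}

\section{Approximating problems}\label{S3}

We first observe that mollified solutions satisfy \eqref{w} up to errors which are small in $L^1$.

\begin{lemma}[Mollification]\label{moll}
Let $u,\w,V$ be as in Lemma \ref{dir}, and set $u_j=u*\rho_{1/j}$, $\w_j=\w*\rho_{1/j}$. Then $\w_j\cdot\xi\le(1+o(1))F(\cdot,\xi)$ for all $\xi$, locally uniformly in $V$, and
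$$
\dive\w_j-F(\cdot,\nabla u_j)\to0,\qquad\w_j\cdot\nabla u_j-F(\cdot,\nabla u_j)\to0\qquad\mbox{in }L^1_{loc}(V).
$$
\end{lemma}

\begin{proof}
The first claim follows from the continuity of $g$. Using also the convexity of $F(x,\cdot)$, on compact sets we have
$$
\w_j\cdot\nabla u_j\le(1+o(1))F(\cdot,\nabla u_j),\qquad F(\cdot,\nabla u_j)\le(1+o(1))\,\mu*\rho_{1/j},
$$
and $\mu*\rho_{1/j}=\dive\w_j$. It is thus enough to show that $\int\zeta\,\w_j\cdot\nabla u_j\to\int\zeta\dd\mu$ for $0\le\zeta\in C_c^\infty(V)$. By Lemma \ref{nojump}, $\mu$-a.e.\ point is a Lebesgue point of $u$. Hence
$$
\int\zeta\,\w_j\cdot\nabla u_j=-\int(\zeta u_j)*\rho_{1/j}\dd\mu-\int u_j\w_j\cdot\nabla\zeta\ \longrightarrow\ -\int\zeta u^*\dd\mu-\int u\,\w\cdot\nabla\zeta,
$$
and the limit equals $\int\zeta\dd(\w,Du)=\int\zeta\dd\mu$.
\end{proof}

Next, let $0<\eps\le1$ and let $\tg$ be a smooth metric on $\R^n$ which satisfies \eqref{ell} and
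\begin{equation}\label{smooth}
|\partial\tg|+|\partial^2\tg|\le C\eps .
\end{equation}
Its Christoffel symbols and its curvature are bounded by $C\eps$. \emph{Until the end of this section, differential operators and norms of tangent vectors refer to $\tg$}, and $d$ is the distance of $\tg$.

Following \cite{RM}, for $1<p\le2$ we call $v$ a \emph{$p$-solution} if $e^{-v/(p-1)}$ is $p$-harmonic, that is,
\begin{equation}\label{peq}
\dive(|\nabla v|^{p-2}\nabla v)=|\nabla v|^p .
\end{equation}
Such a function is $C^1$ by \cite{To}, and it is smooth where $\nabla v\ne0$. There we write
$$
\lambda=p-1,\qquad P=|\nabla v|,\qquad Z=\log P,\qquad\nu=\frac{\nabla v}P,\qquad\LL f=\Delta f-(1-\lambda)\nabla^2f(\nu,\nu),
$$
and we split $\nabla f=f_\nu\nu+\nabla'f$ orthogonally. Equation \eqref{peq} becomes $\LL v=P^2$. The following estimate is due to Kotschwar and Ni \cite{KN}; we recall the proof because we need \eqref{boch}.

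\begin{lemma}[Gradient bound]\label{lip}
Where $\nabla v\neq0$, a $p$-solution satisfies
\begin{equation}\label{boch}
\LL Z\ge2PZ_\nu+(1-\lambda)|\nabla'Z|^2-\lambda Z_\nu^2+\frac{(P-\lambda Z_\nu)^2}{n-1}-C\eps .
\end{equation}
If $v$ is a $p$-solution in $B_{1/2}(x_0)$, then $P(x_0)\le L$, where $L=L(n,\Lambda)$.
\end{lemma}

\begin{proof}
Let $A$ be the restriction of $\nabla^2v$ to $\nu^\perp$. Since $\nabla^2v(\nu,\cdot)=\mathrm dP$, Bochner's formula reads
$$
\Delta P=\frac{|A|^2+|\nabla'P|^2}P+(\Delta v)_\nu+P\,\mathrm{Ric}(\nu,\nu).
$$
We insert $\Delta v=P^2+(1-\lambda)P_\nu$ and use $\nabla_\nu\nu=\nabla'P/P$. This gives
$$
\LL P=\frac{|A|^2+(2-\lambda)|\nabla'P|^2}P+2PP_\nu+P\,\mathrm{Ric}(\nu,\nu).
$$
Now \eqref{boch} follows, because $\LL Z=\LL P/P-|\nabla'Z|^2-\lambda Z_\nu^2$ and $\operatorname{tr}A=P(P-\lambda Z_\nu)$.

Let $\zeta=1-16|x-x_0|^2$. At a positive maximum of $\zeta P$ in $B_{1/4}(x_0)$ we have $|\nabla Z|\le C/\zeta$ and $\LL Z\le C/\zeta^2$. By \eqref{boch}, $P^2\le CP/\zeta+C/\zeta^2$, so that $\zeta P\le C$.
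\end{proof}

We now prove an estimate which is linear in the oscillation. The proof couples Bernstein's method, with a weight depending on the solution as in \cite{Kor}, to a doubling of variables as in \cite{IL}. The second point lies on a later level set, of which only the mean convexity is used. The choice of the weight was suggested by the scaling argument of \cite{BC}.

\begin{lemma}[H\"older estimate]\label{holder}
Let $0<\beta<1$, $R=1/\eps\ge2\sqrt\Lambda$ and $M\ge\eps$. Let $v\in C(B_{2R})$ be such that
\begin{itemize}
\item[(i)] $|v(x)-v(y)|\le M$ whenever $d(x,y)\le1$;
\item[(ii)] in $\{|v|<3M\}$, $v$ is a $p$-solution and $P\le L$.
\end{itemize}
If $p-1$ is small enough, depending on $n,\Lambda,\beta,\eps,M$, then
$$
|v(x)-v(y)|\le C_\beta M\,d(x,y)^\beta\qquad\mbox{for all }x,y\in B_1\cap\{|v|\le M\},
$$
where $C_\beta$ depends only on $n,\Lambda,\beta$.
\end{lemma}

\begin{proof}
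In this proof $C$ may also depend on $\beta$. Define $m>0$ by $\beta=1/(1+2m)$, and fix $t\in[-M,M]$. The function $\zeta=(1-|x|^2/R^2)_+$ satisfies $|\nabla\zeta|\le C\eps$ and $|\nabla^2\zeta|\le C\eps^2$ in $B_R$. On the open set
$$
\mathcal P=\{(x,y):\ x\in B_R,\ d(x,y)<1,\ v(x)<t<v(y)\}
$$
we write
$$
a=\frac{t-v(x)}M,\qquad b=\frac{v(y)-t}M,\qquad r=d(x,y),\qquad\ell=\log\frac1r,
$$
and we consider
$$
Q=\zeta(x)^2\,\frac{a^{1+m}b^m}r,\qquad\Psi=\zeta(x)^2\,\frac{P(x)}M\,a^mb^m\ell^2,\qquad\Psi^*=\sup_{\mathcal P}\Psi .
$$
It suffices to prove that $Q\le C$. Indeed, for $d(x,y)<1$ the lemma then follows by choosing $t=(v(x)+v(y))/2$, and for $d(x,y)\ge1$ it is obvious.

By (i), $|v-t|\le M$ on any minimizing geodesic joining a pair in $\mathcal P$. So (ii) applies along it, and
\begin{equation}\label{ab}
a+b\le\min\{1,Lr/M\}.
\end{equation}
In particular $\Psi^*<\infty$ and $Q\le e^\ell$.

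\smallskip
{\it Step 1.} We claim that
\begin{equation}\label{step1}
Q\ell^2\le C(\Psi^*+1)\qquad\mbox{in }\mathcal P .
\end{equation}
If $\zeta(x)\le2r\operatorname{Lip}\zeta$, then $Q\ell^2\le Cr\ell^2\le C$. Otherwise $\zeta\ge\zeta(x)/2$ on a minimizing geodesic from $x$ to $y$. We follow it up to the first point where $v=t$. Every earlier point $z$ satisfies $(z,y)\in\mathcal P$ and $d(z,y)\le r$. Integrating the derivative of $((t-v)/M)^{1+m}$ along this arc, we get $Q\ell^2\le4(1+m)\Psi^*$.

Since $Q\le e^\ell$, it remains to prove that $\Psi^*\le C$. We may assume that $\Psi^*>1$.

\smallskip
{\it Step 2.} By \eqref{ab}, on $\{\Psi\ge1\}$ the distance $r$ has a positive lower bound which is independent of $p$ and $t$. The same is then true of $\zeta(x)$, $a$, $b$ and $\ell$. Hence $\Psi^*$ is attained at some $(x,y)\in\mathcal P$, and $P(x)>0$. Below, $O(\lambda)$ stands for terms bounded by $\lambda$ times a constant depending on $n,\Lambda,\beta,M$.

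Up to an additive constant,
$$
\log\Psi=Z(x)+2\log\zeta(x)+m\log(t-v(x))+m\log(v(y)-t)-\phi(r),
$$
where $\phi(r)=-2\log\log(1/r)$ satisfies
\begin{equation}\label{phi}
\phi'=\frac2{r\ell}>0,\qquad\phi''+\frac{\phi'}r=\frac12(\phi')^2 .
\end{equation}
Let $\gamma:[0,r]\to\R^n$ be a minimizing geodesic from $x$ to $y$. We identify the tangent spaces along $\gamma$ by parallel transport and set $e=\gamma'$. For small $\xi,\eta$, let $\bar d(\exp_x\xi,\exp_y\eta)$ be the length of the curve $\tau\mapsto\exp_{\gamma(\tau)}((1-\tau/r)\xi+(\tau/r)\eta)$. Then $\bar d$ is smooth, and $\bar d\ge d$ with equality at $(x,y)$. Since $\phi$ increases, $(x,y)$ is still a local maximum when $d$ is replaced by $\bar d$. By the variation formulas for length, at $(x,y)$,
\begin{equation}\label{var}
\nabla\bar d\,(\xi,\eta)=\langle\eta-\xi,e\rangle,\qquad\nabla^2\bar d\,\big((\xi,\eta),(\xi,\eta)\big)\le\frac{|(\eta-\xi)^\perp|^2}r+C\eps r(|\xi|^2+|\eta|^2),
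\end{equation}
where $\perp$ denotes the component orthogonal to $e$. The first order conditions are
\begin{equation}\label{first}
\frac{m\nabla v(y)}{Mb}=\phi'e,\qquad\nabla Z(x)=\frac{mP}{Ma}\,\nu-2\frac{\nabla\zeta}\zeta-\phi'e .
\end{equation}
Here and below $P,\nu,\zeta$ are evaluated at $x$. In particular, $v$ is smooth near $y$, where its unit normal is $e$.

\smallskip
{\it Step 3.} Choose orthonormal bases $(\xi_i)$ at $x$ and $(\eta_i)$ at $y$ such that
$$
\xi_n=\nu,\qquad\eta_n=e,\qquad\xi_i=\eta_i\ \ (i\le n-2),\qquad\xi_{n-1}=c\,\eta_{n-1}+s\,e,
$$
with $c\ge0$ and $c^2+s^2=1$. We add up the second derivatives in the directions $(\xi_i,\eta_i)$, with weight $1$ for $i<n$ and weight $\lambda$ for $i=n$. By \eqref{var}, \eqref{phi} and $(1-c)^2\le s^2$,
\begin{align}
&\LL\big[Z+2\log\zeta+m\log(t-v)\big](x)+m\,\LL\big[\log(v-t)\big](y)\nonumber\\
&\qquad\le\phi''s^2+\frac{\phi'}r(1-c)^2+C\eps r\phi'+O(\lambda)\le\frac12(\phi')^2s^2+\frac{C\eps}\ell+O(\lambda).\label{second}
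\end{align}
From $\LL v=|\nabla v|^2$ and the bounds on $\zeta$ we have
$$
\LL[\log(v-t)](y)\ge O(\lambda),\qquad\LL[\log(t-v)](x)=-\frac{P^2}{Ma}+O(\lambda),\qquad\LL\log\zeta\ge-\frac{C\eps^2}{\zeta^2}.
$$
The projection of $e$ on $\nu^\perp$ has length $|s|$. Therefore \eqref{boch} and \eqref{first} give
$$
\LL Z(x)\ge\frac{2mP^2}{Ma}-2P\phi'-\frac{C\eps P}\zeta+\frac12(\phi')^2s^2-\frac{C\eps}{\zeta^2}+O(\lambda).
$$
We insert these inequalities in \eqref{second}. The terms containing $s^2$ cancel. If $\lambda$ is so small that the terms $O(\lambda)$ add up to at most $\eps$, we are left with
$$
\frac{mP^2}{Ma}\le CP\left(\frac1{r\ell}+\frac1\zeta\right)+C\eps\left(\frac1{\zeta^2}+\frac1\ell\right).
$$
Since $\eps\le M$ and $a,\zeta\le1$, it follows that
$$
\frac PM\le\frac{Ca}{r\ell}+\frac{C\sqrt a}\zeta\,(1+\ell^{-1/2}).
$$
We multiply by $\zeta^2a^mb^m\ell^2$. As $\zeta a^{m+1/2}b^m\le\sqrt{Qr}$ and $\sqrt r\,(\ell^2+\ell^{3/2})\le C$, we obtain
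\begin{equation}\label{step3}
\Psi^*\le C\big(Q\ell+\sqrt Q\big)\qquad\mbox{at }(x,y).
\end{equation}
By \eqref{step1} and $\Psi^*>1$, the right-hand side is at most $C\Psi^*/\ell$. Hence $\ell\le C$ at $(x,y)$. Then $Q\le e^\ell\le C$ there, and \eqref{step3} gives $\Psi^*\le C$.
\end{proof}

\section{The modulus of continuity}\label{S4}

Fix $0<\alpha<1$. We assume that
\begin{equation}\label{mod}
|g(x)-g(y)|\le\omega(|x-y|)\qquad\mbox{for all }x\neq y\mbox{ in }\Omega,
\end{equation}
where $\omega:(0,\infty)\to(0,\infty)$ is such that
\begin{equation}\label{adm}
\omega\mbox{ is nondecreasing},\qquad r^{-\alpha}\omega(r)\mbox{ is nonincreasing},\qquad\omega(r)\ge r^\alpha .
\end{equation}
We set
$$
\sigma(r)=\omega(r)\log\left(e+\frac1{\omega(r)}\right).
$$
Then $\omega$ is continuous, and $\sigma$ also satisfies \eqref{adm}. We do not require that $\omega(0^+)=0$.

\begin{remark}\label{any}
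Locally, every continuous metric satisfies \eqref{mod}--\eqref{adm} with $\omega(0^+)=0$. If $\omega_0$ is any bounded modulus of continuity of $g$, one can take
$$
\omega(r)=r^\alpha+\sup_{s>0}\ \min\{1,(r/s)^\alpha\}\,\omega_0(s).
$$
\end{remark}

We can now state our main theorem.

\begin{theorem}\label{main}
Let $g$ be a continuous metric on $\Omega$. Every solution $u$ of \eqref{imcf} in the sense of Definition \ref{def} has a continuous representative. If $B_2\subset\Omega$ and \eqref{mod}--\eqref{adm} hold, then
\begin{equation}\label{est}
|u(x)-u(y)|\le C\sigma(|x-y|)\qquad\mbox{for all }x\neq y\mbox{ in }B_1,
\end{equation}
where $C$ depends only on $n$, $\Lambda$ and $\alpha$.
\end{theorem}

\subsection{Comparison}

The next lemma compares two approximate solutions whose director fields are admissible for each other only up to a factor $1+\delta$. It is a quantitative version of the comparison argument of \cite{GMP}. The use of two different exponents $a<b$ corresponds to the rescaling of one solution in the uniqueness proof of \cite[Theorem 2.2]{HI}.

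\begin{lemma}[Gaussian comparison]\label{comp}
Let $U\subset\R^n$ be bounded and open, $1<p<\infty$, $0<\delta\le1$, $T>0$ and $C_1\ge1$. For $i=1,2$, let $u_i\in W^{1,p}(U)$ take values in $[0,T]$, let $\w_i\in L^{p'}(U;\R^n)$ have divergence in $L^1(U)$, and let $0\le E_i\in L^1(U)$. Assume that $(u_1-u_2)_+\in W^{1,p}_0(U)$ and that, for some $\eta\in L^1(U)$ and for $\{i,l\}=\{1,2\}$,
\begin{equation}\label{almost}
\begin{aligned}
|\dive\w_i-E_i|&\le\eta,&\qquad|\w_i\cdot\nabla u_i-E_i|&\le\eta,\\
\w_i\cdot\nabla u_l&\le(1+\delta)E_l+\eta,&\qquad|\nabla u_i|&\le C_1E_i+\eta .
\end{aligned}
\end{equation}
Then, for every $k\ge24\sqrt\delta\,T$,
$$
\int_U(u_1-u_2-k)_+\le\frac{C_1\diam U}{\delta^2}\exp\left(2T-\frac{k^2}{48\,\delta T}\right)\left(\int_UE_1+\frac{e^{T/\delta}}\delta\int_U\eta\right).
$$
\end{lemma}

\begin{proof}
We may assume that $k\le T$. Let
$$
a=\frac k{24\,\delta T},\qquad b=a+2+12\,\delta a^2 .
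$$
Then $a\ge1$ and $b\le4a\le1/(6\delta)$. Set $H=e^{au_1-bu_2}$ and $\varphi=(H-1)_+$. Since $0\le\varphi\le ae^{aT}(u_1-u_2)_+$, we have $\varphi\in W_0^{1,p}(U)\cap L^\infty(U)$. Therefore
$$
0=\int_{\{H>1\}}\Big[(H-1)\dive\w_i+H\big(a\,\w_i\cdot\nabla u_1-b\,\w_i\cdot\nabla u_2\big)\Big],\qquad i=1,2 .
$$
Write $X_i=\int_{\{H>1\}}HE_i$ and $S=\int_UE_1+2be^{aT}\int_U\eta$. By \eqref{almost}, the two identities imply
\begin{equation}\label{balance}
(a+1)X_1\le(1+\delta)\,bX_2+S,\qquad(b-1)X_2\le(1+\delta)\,aX_1+S .
\end{equation}
The terms $+1$ and $-1$ are the contribution of the mobility in \eqref{tm}. Thanks to them, the determinant of this system is positive:
$$
(a+1)(b-1)-(1+\delta)^2ab\ge b-a-1-3\delta ab\ge1 .
$$
Solving \eqref{balance}, we find $X_1,X_2\le3bS$. Hence
$$
\int_U|\nabla\varphi|\le b\int_{\{H>1\}}H(|\nabla u_1|+|\nabla u_2|)\le7C_1b^2S\le C_1\delta^{-2}S,
$$
and $\int_U\varphi\le C_1\delta^{-2}S\diam U$ by Poincar\'e's inequality.

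Finally, let $\gamma=ak-(b-a)T=k^2/(48\delta T)-2T$, which is nonnegative. Where $s=u_1-u_2-k>0$ we have $\varphi\ge e^{\gamma+as}-1\ge e^\gamma s$. The conclusion follows.
\end{proof}

\subsection{Decay of the oscillation}

\begin{proposition}\label{decay}
There is $\eps_0=\eps_0(n,\Lambda)\in(0,1/10)$ with the following property. Let $0<\eps\le\eps_0$ and $R=1/\eps$. Let $u$ be a solution in $B_{5R}$ for a metric such that $|g(x)-g(y)|\le\eps$ whenever $|x-y|\le1$. Let $M$ be the supremum of $|u^*(x)-u^*(y)|$ over the Lebesgue points $x,y\in B_{4R}$ with $|x-y|\le1$. Then, for all $0<\beta<1$ and $0<\theta\le1/2$,
\begin{equation}\label{dec}
\osc_{B_\theta}u\le C_\beta\,\theta^\beta M+C\sqrt{M\eps\log(1/\eps)},
\end{equation}
where $C_\beta$ depends only on $n,\Lambda,\beta$.
\end{proposition}

\begin{proof}
By Lemma \ref{harnack}, $M\le C$. The left-hand side of \eqref{dec} is at most $M$, so we may assume that $M\ge\eps$.

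\smallskip
{\it Step 1: the smooth metric and the domain.} We extend $g$ from $\overline B_{4R}$ to $\R^n$ by composing it with the nearest point projection, and we set $\tg=g*\rho_1$. Then $\tg$ satisfies \eqref{ell} and \eqref{smooth}, and $|\tg-g|\le\eps$. Let $\tilde F$ be the integrand associated with $\tg$. For a suitable $\delta=C\eps\le1$,
\begin{equation}\label{FF}
F\le(1+\delta/2)\tilde F,\qquad\tilde F\le(1+\delta/2)F .
\end{equation}
Let $\bar u=u*\rho_1$ in $B_{4R-1}$. Then $|u-\bar u|\le M$ a.e., and $|\nabla\bar u|\le c_nM$. Adding a constant, we assume that $\bar u(0)=0$. We put
$$
M'=(4+c_n\sqrt\Lambda)M,\qquad U=B_{3R}\cap\{|\bar u|<5M'\},\qquad U'=B_{2R}\cap\{|\bar u|<4M'\}.
$$
Note that $B_1\subset U'$, and that $B_1(x)\subset U$ for all $x\in U'$.

\smallskip
{\it Step 2: the comparison functions.} Let $u_j,\w_j$ be given by Lemma \ref{moll} with $V=B_{4R}$, and let $E_j=F(\cdot,\nabla u_j)$. For large $j$ we have $|u_j|\le7M'$ in $U$ and, by \eqref{area}, $\int_UE_j\le CR^{n-1}$.

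For $1<p\le2$, we solve the Dirichlet problem in $W^{1,p}(U)$ for the $p$-Laplacian of $\tg$, with datum $e^{-u_j/(p-1)}$. By the maximum principle, this gives a $p$-solution $v$ with $|v|\le7M'$ and $v-u_j\in W_0^{1,p}(U)$. With $P=|\nabla v|_{\tg}$, set
$$
\y=\sqrt{\det\tg}\;P^{p-2}\,\tg^{-1}\nabla v,\qquad G=\sqrt{\det\tg}\;P^p,
$$
so that $\dive\y=\y\cdot\nabla v=G$. Young's inequality gives $P\le P^p+\lambda$ and $P^{p-1}s\le\lambda P^p+s^p$ for $s\geq0$, where $\lambda=p-1$. Hence, by \eqref{FF} and Lemma \ref{moll}, for large $j$,
\begin{equation}\label{cross}
|\nabla v|\le C(G+\lambda),\quad\w_j\cdot\nabla v\le(1+\delta)G+C\lambda,\quad\y\cdot\nabla u_j\le(1+\delta)E_j+\lambda G+o(1).
\end{equation}
Here $o(1)\to0$ uniformly in $U$ as $p\to1$, with $j$ fixed. Testing $\dive\y=G$ with $1-e^{u_j-v}$ we get
$$
\int_UG=\int_Ue^{u_j-v}\,\y\cdot\nabla u_j .
$$
Since $M'\le C$, this and \eqref{cross} show that $\int_UG\le CR^{n-1}$ when $p$ is close to $1$.

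We can therefore choose $p=p_j\to1$ so that $(u_j,\w_j,E_j)$ and the corresponding $(v_j,\y_j,G_j)$ satisfy \eqref{almost}, with $C_1=C$ and with errors $\eta_j\to0$ in $L^1(U)$.

\smallskip
{\it Step 3: uniform closeness.} We apply Lemma \ref{comp} to $u_j+7M'$ and $v_j+7M'$, in both orders, with
$$
T=14M',\qquad k=A\sqrt{M\eps\log(1/\eps)}.
$$
If $A=A(n,\Lambda)$ is large, then $k\ge24\sqrt\delta\,T$ and $\exp(-k^2/(48\delta T))\le\eps^{2n+3}$. Since $u_j\to u$ in $L^1(U)$, for all large $j$ we obtain
\begin{equation}\label{L1}
\int_U(|u-v_j|-k)_+\le CR^n\eps^{-2}\eps^{2n+3}=C\eps^{n+1}.
\end{equation}
Let $x\in U'$. By Lemma \ref{lip}, $|v_j-v_j(x)|\le C\eps$ in $B_\eps(x)$. We use the second estimate in \eqref{sup} in this ball, at the levels $v_j(x)\pm(k+C\eps)$. In view of \eqref{L1}, it gives $|u-v_j|\le k+C\eps$ a.e.\ in $B_{\eps/2}(x)$. As $\eps\le M$, we conclude that
\begin{equation}\label{close}
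|u-v_j|\le k':=C\sqrt{M\eps\log(1/\eps)}\qquad\mbox{a.e. in }U'.
\end{equation}

\smallskip
{\it Step 4: conclusion.} If $k'\ge M$, then \eqref{dec} is trivial. Otherwise $|v_j-\bar u|\le2M\le M'/2$ in $U'$. Define
$$
\hat v=T_{3M'}(v_j)\ \mbox{ in }U',\qquad\hat v=T_{3M'}(\bar u)\ \mbox{ in }B_{2R}\setminus U'.
$$
The two expressions agree in $U'\cap\{|\bar u|>7M'/2\}$, so $\hat v$ is continuous. Moreover $|\hat v-T_{3M'}(\bar u)|\le2M$, so that $|\hat v(x)-\hat v(y)|\le M'$ whenever $d(x,y)\le1$. The set $\{|\hat v|<3M'\}$ is contained in $U'$. On it $\hat v=v_j$, and Lemma \ref{lip} applies. Finally, $|v_j|\le M'$ in $B_1$.

Thus, for large $j$, Lemma \ref{holder} applies to $\hat v$ with $M'$ in place of $M$. It gives $\osc_{B_\theta}v_j\le C_\beta\theta^\beta M$, and \eqref{dec} follows from \eqref{close}.
\end{proof}

\subsection{Continuity}

\begin{proof}[Proof of Theorem \ref{main}]
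Here $C$ may also depend on $\alpha$. It suffices to prove \eqref{est} for Lebesgue points $x,y$, since continuity then follows from Remark \ref{any} by scaling. By Lemma \ref{harnack} and a covering argument,
\begin{equation}\label{osc}
\osc_{B_{3/2}}u\le C .
\end{equation}
Let $\beta=(1+\alpha)/2$. We fix $\theta\in(0,1/4]$ and then $r_*\in(0,1)$ such that
$$
(2C_\beta+1)\theta^\beta\le\frac{\theta^\alpha}2,\qquad5\sum_{i\ge0}(\theta^ir_*)^{1-\alpha}\le\frac12,
$$
and we set $c_0=\min\{\eps_0,r_*^\alpha\}$. If $\omega(|x-y|)\ge c_0$, then \eqref{est} follows from \eqref{osc}. Otherwise, by \eqref{adm}, there is $r_0\in(|x-y|,r_*]$ with $\omega(r_0)=c_0$. Let
$$
r_k=\theta^kr_0,\qquad\eps_k=\omega(r_k)\le\eps_0,\qquad s_k=\frac32-\sum_{i<k}\frac{5r_i}{\eps_i}.
$$
Since $\eps_i\ge r_i^\alpha$, we have $s_k\ge1$. Let $M_k$ be the supremum of $|u^*(z)-u^*(z')|$ over the Lebesgue points $z,z'\in B_{s_k}$ with $|z-z'|\le r_k$.

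For each $z\in B_{s_{k+1}}$ we apply Proposition \ref{decay} to $u(z+r_k\,\cdot)$, with $\eps=\eps_k$ and with $2\theta$ in place of $\theta$. By Young's inequality,
$$
M_{k+1}\le2C_\beta\theta^\beta M_k+C\sqrt{M_k\sigma(r_k)}\le\frac{\theta^\alpha}2M_k+C\sigma(r_k).
$$
As $\sigma(r_{k+1})\ge\theta^\alpha\sigma(r_k)$, this means that
$$
\frac{M_{k+1}}{\sigma(r_{k+1})}\le\frac12\,\frac{M_k}{\sigma(r_k)}+C .
$$
By \eqref{osc}, $M_0/\sigma(r_0)\le C$. Hence $M_k\le C\sigma(r_k)$ for every $k$. Choosing $k$ such that $r_{k+1}<|x-y|\le r_k$, we obtain \eqref{est}.
\end{proof}

\section{Stability and optimality}\label{S5}

From now on, solutions are identified with their continuous representatives. We first estimate their dependence on the metric. Only one of the two metrics is required to have a given modulus.

\begin{theorem}\label{stab}
Let $g_1,g_2$ be metrics on $\Omega$ with $|g_1-g_2|\le\eps$, where $0<\eps\le1/2$, and let $g_1$ satisfy \eqref{mod}--\eqref{adm}. Let $u_i$ be a solution for $g_i$, and let $U\Subset\Omega$ be open and connected. Then, for all $r\in(0,1/2]$,
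$$
\max_{\overline U}(u_1-u_2)\le\max_{\partial U}(u_1-u_2)+C\sigma(r)+C\sqrt{\eps\log\frac1{\eps r}},
$$
and the same holds for $u_2-u_1$. The constant depends only on $n,\Lambda,\alpha,U,\Omega$.
\end{theorem}

If $\omega(0^+)=0$, the choice $r=\eps$ shows that the error vanishes with $\eps$. If $g_1\in C^{0,\alpha}$, the choice $r=\eps^{1/\alpha}$ gives the rate $\sqrt{\eps\log(1/\eps)}$.

\begin{proof}
By Lemma \ref{harnack}, the oscillations of $u_1$ and $u_2$ on $\overline U$ are bounded by $C$. We may therefore assume that $\eps$ and $r$ are small. Both metrics satisfy \eqref{mod}--\eqref{adm} with $\omega+2\eps$ in place of $\omega$. Theorem \ref{main}, rescaled to balls of a fixed radius, gives
\begin{equation}\label{s}
|u_i(x)-u_i(y)|\le s:=C\sigma(r)+C\eps\log(1/\eps)\qquad\mbox{for }x\in\overline U,\ |x-y|\le r .
\end{equation}
The rest of the argument is symmetric in $u_1$ and $u_2$.

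Adding constants, we arrange that $\max_{\partial U}(u_1-u_2)=-\eps$ and that $1\le u_i\le T-1$ in $\overline U$, with $T=C$. The mollifications of $u_1$ and $u_2$ converge uniformly, so the positive part of their difference eventually has compact support in $U$. By Lemma \ref{moll}, they satisfy \eqref{almost} with $\delta=C\eps$ and with errors that vanish in $L^1(U)$. We apply Lemma \ref{comp} with $k=A\sqrt{\eps\log(1/(\eps r))}$ and $A$ large. Using \eqref{area} and passing to the limit, we obtain
$$
\int_U(u_1-u_2-k)_+\le C\eps r^n .
$$
Suppose that $h=u_1(x)-u_2(x)-k-2s>0$ at some $x\in U$. By \eqref{s}, $u_1-u_2-k\ge h$ in $B_r(x)$. This ball cannot meet $\partial U$, so it is contained in $U$. Hence $h\le C\eps$.
\end{proof}

On a manifold, Theorem \ref{main} takes the following form.

\begin{corollary}\label{cor}
Let $X$ be a connected smooth manifold with a continuous Riemannian metric $g$.
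\begin{itemize}
\item[(i)] Every weak solution of \eqref{imcf} in $X$ is continuous. In particular, the sets $\{u<t\}$ are open, and their boundaries at distinct times are disjoint.
\item[(ii)] Let $g_j$ be continuous metrics converging to $g$ locally uniformly, and let $u_j$ be solutions for $g_j$ which are bounded at one point. Then $(u_j)$ is precompact for locally uniform convergence.
\end{itemize}
\end{corollary}

\begin{proof}
Part (i) is Theorem \ref{main} in local charts. In a small chart, the $g_j$ are uniformly elliptic and equicontinuous. By Remark \ref{any} and \eqref{est}, the $u_j$ are locally equicontinuous. Since $X$ is connected, (ii) follows from the Arzel\`a--Ascoli theorem.
\end{proof}

Thus the flows of \cite{FGP1,FGP2} are continuous in the open set where they solve the equation. There, convergence in $L^1_{loc}$ of the flows of approximating metrics is automatically locally uniform.

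We close with a family of explicit solutions.

\begin{example}\label{ex}
Let $h:\R\to\R$ be bounded, continuous and nondecreasing, and let
$$
g=e^{2h(x_n)/(n-1)}(\mathrm dx_1^2+\dots+\mathrm dx_{n-1}^2)+\mathrm dx_n^2,\qquad u(x)=h(x_n).
$$
The continuous field $\w=e^{h(x_n)}e_n$ satisfies \eqref{w}. For $v$ and $K$ as in Definition \ref{def}, it follows that
$$
\int_K(v-u)^*\dd|Du|_g=-\int_K\w\cdot\mathrm dD(v-u)\ge|Du|_g(K)-|Dv|_g(K).
$$
So $u$ is a solution. Three choices of $h$ are of interest.
\begin{itemize}
\item[(i)] Let $\omega$ satisfy \eqref{adm} and $\omega(0^+)=0$. Let $h(s)=\omega(\min\{s,1\})$ for $s>0$, and $h(s)=0$ otherwise. Since $\omega$ is subadditive, $g$ has modulus a constant multiple of $\omega$, while $u(re_n)-u(0)=\omega(r)$ for $r\le 1$. Hence $\sigma$ in \eqref{est} cannot be replaced by any function which is $o(\omega)$.
\item[(ii)] If $h$ is the Cantor function, then $g$ is H\"older continuous and $Du$ is a nonzero singular measure.
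\item[(iii)] If smooth functions $h_j$ approximate a step, the metrics satisfy \eqref{ell} with a fixed $\Lambda$, but the solutions are not equicontinuous. So no modulus of continuity depends on $n$ and $\Lambda$ alone, in contrast with the De Giorgi--Nash theorem.
\end{itemize}
\end{example}

\begin{remark}
By Theorem \ref{main} and Example \ref{ex}(i), the supremum of the H\"older exponents shared by all solutions in $C^{0,\alpha}$ metrics is exactly $\alpha$, for every $\alpha\in(0,1)$. We do not know whether the logarithm in \eqref{est} can be removed. In the proof it enters only in Step 3 of Proposition \ref{decay}, where an integral bound is converted into a uniform one.
\end{remark}

\end{document}
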